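# Perfect fluid and $F(T)$ gravity descriptions of inflation: optimal bounds on the superhorizon amplification and reconstruction from the observed spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $F(T)$ gravity the curvature perturbation keeps evolving outside the horizon, so its value at horizon exit is not the observed one. We follow it, in linear theory and without the slow-roll approximation, until general relativity is recovered. For a perfect fluid, and for any model in which $F_T=dF/dT$ grows with the Hubble rate, the amplification satisfies $A\ge F_T$, with $F_T$ taken at horizon exit. Under an explicit condition on the fluid it also satisfies $A\le F_T^2$. Both bounds are optimal. The observed tensor-to-scalar ratio is then smaller than its exit value by a factor between $F_T^2$ and $F_T^4$. At leading order in slow roll we obtain a necessary and sufficient condition for a pair of scalar and tensor spectra to arise in these theories, and we reconstruct $F(T)$ and the potential by quadratures. The power-law model is solved without slow roll. A $T^2$ correction with a linear potential gives $n_s\simeq0.970$ and $r\simeq0.01$, in agreement with present data.

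## 1 Introduction

The Planck satellite (Akrami et al. 2020), the Atacama Cosmology Telescope (Louis et al. 2025) and the South Pole Telescope now measure the spectral index to a few parts in a thousand. Their combination gives $n_s=0.9682\pm0.0032$, or $0.9728\pm0.0029$ when DESI data are added (Balkenhol et al. 2025). The BICEP/Keck experiment bounds the tensor-to-scalar ratio by $r<0.036$ (Ade et al. 2021). These results exclude many simple models of inflation in general relativity (GR) and have renewed interest in modified gravity.

The inflationary observables were expressed through perfect fluid and $F(R)$ quantities in (Bamba et al. 2014). This program was carried over to $F(T)$ gravity in (Ganiou et al. 2015), where models with $r=\mathcal O(0.1)$ were reconstructed from linear and exponential forms of the torsion scalar. The observables used there are those of the theory $F=T$, so they do not depend on the reconstructed function. Power-law inflation with a scalar field was studied in (Rezazadeh et al. 2016).

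Several works have since treated the perturbations of the full tetrad. Torsion alone generates no scalar spectrum (Wu 2016), and the linear equations with matter are given in (Golovnev and Koivisto 2018). The curvature perturbation acquires a mass (Gonzalez-Espinoza and Otalora 2020). The resulting observables, evaluated at horizon exit, were used for reconstruction in (Gonzalez-Espinoza et al. 2021), and the mode equation was integrated numerically during inflation for particular models (Tzerefos et al. 2023; Villalobos-Silva et al. 2026). Monomial potentials were compared with the ACT data in arXiv:2508.16530, where a reduction of $r$ is attributed to the modified background.

The closest work to ours is (Ubilluz and Otalora 2026). It shows that, while slow roll lasts, the mass multiplies the scalar power by $\exp(-2\int\eta_{\mathcal R}\,dN)$, where $\eta_{\mathcal R}=m^2/3H^2$, as in solid inflation (Endlich et al. 2013). Evolution beyond slow roll is left there to numerical integration. However, the mass survives as long as $F_T$ varies, which can include the end of inflation and the radiation era. To our knowledge, no general result relates the spectrum at horizon exit to the observed one.

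In this paper we obtain that relation, bound it optimally in terms of $F_T$ alone, and solve the corresponding reconstruction problem. Like the works above, we use linear perturbation theory. We do not address the possible strong coupling of additional tetrad modes (Beltrán Jiménez et al. 2021; Hu et al. 2023). We set $c=\hbar=1$ and $\kappa^2=8\pi G$.

In Sec. 2 we derive the amplification and its bounds. In Sec. 3 we express the observables, reconstruct the models and compare them with the data. Sec. 4 contains the conclusions.

## 2 Scalar torsion and perfect fluid description of the perturbations

### 2.1 Slow-roll parameters

We take the action $S=\int d^4x\,e\,[F(T)/2\kappa^2+\mathcal L_m]$ and the flat FLRW tetrad. Our signs are such that $T=-6H^2$ and $F=T$ is GR. The background equations are

$$\kappa^2\rho=\tfrac12F-TF_T,\qquad \frac{d}{dt}(HF_T)=-\frac{\kappa^2}{2}(\rho+P).\tag{1}$$

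In vacuum a varying $T$ forces $F\propto\sqrt{-T}$, so matter is needed. We assume $\rho+P>0$.

A prime denotes $d/dN$, with $N=\ln a$. We define

$$\epsilon=-\frac{T'}{2T},\qquad \sigma=-\frac{F_T'}{F_T},\qquad \epsilon_m=\epsilon+\sigma=\frac{\kappa^2(\rho+P)}{2H^2F_T}.\tag{2}$$

None of these parameters is assumed small in this section.

We call a model *monotone* if $F(0)=0$, $F_T(0)=1$ and $F_T$ is a nondecreasing function of $H$. Examples are $F=T-\alpha(-T)^n$ with $\alpha>0$ and $n>1$. In a monotone model (1) gives $\epsilon>0$ and $\sigma\ge0$. Moreover $F=-\int_T^0F_T\,dT\ge TF_T$, so that

$$\kappa^2\rho\ge3H^2F_T.\tag{3}$$

### 2.2 Perfect fluid description of the curvature perturbation

We write $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\mathbf x^2$ and $u_i=-\partial_i\theta$. After the antisymmetric field equation is used to eliminate the Lorentz mode, the constraints are Eqs. (8) and (11) of (Golovnev and Koivisto 2018). In cosmic time they read

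$$F_T(\dot\Psi+H\Phi)+\dot F_T\Psi=\tfrac12\kappa^2(\rho+P)\theta,\tag{4}$$

$$F_T\Big[\frac{\nabla^2\Psi}{a^2}-3H(\dot\Psi+H\Phi)\Big]-3H\dot F_T\Psi=\tfrac12\kappa^2\delta\rho.\tag{5}$$

Matter obeys the usual conservation laws,

$$\dot{\delta\rho}+3H(\delta\rho+\delta P)=(\rho+P)\Big(3\dot\Psi+\frac{\nabla^2\theta}{a^2}\Big),\qquad(\rho+P)(\dot\theta-\Phi)=\delta P-\dot P\theta.\tag{6}$$

We introduce the comoving curvature and density perturbations,

$$\zeta=\Psi+H\theta,\qquad \Delta=\frac{\delta\rho-\dot\rho\,\theta}{\rho+P}.$$

The fluid is specified by $c_a^2=P'/\rho'$ and by a sound speed $c_s^2\ge0$, defined through $\delta P-\dot P\theta=c_s^2(\rho+P)\Delta$. A canonical scalar field has $c_s^2=1$, and a barotropic fluid has $c_s^2=c_a^2$.

Equation (4), its combination with (5), and the second equation in (6) give respectively

$$\dot\Psi+H\Phi+\dot H\theta=\sigma H\zeta,\qquad \frac{\nabla^2\Psi}{a^2}=\epsilon_mH^2\Delta,\qquad\dot\theta=\Phi+c_s^2\Delta.$$

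Since $[\ln(\rho+P)]'=-3(1+c_a^2)$, the first equation in (6) becomes

$$H(\Delta'-3c_a^2\Delta)=3(\dot\Psi+H\Phi+\dot H\theta)+\nabla^2\theta/a^2.$$

We substitute $\theta=(\zeta-\Psi)/H$ and put $q=k/aH$. The result is

$$\zeta'=\sigma\zeta+c_s^2\Delta,\qquad \Delta'=(3\sigma-q^2)\zeta+(3c_a^2-\epsilon_m)\Delta.\tag{7}$$

For a canonical field, (7) is equivalent to the massive mode equation of (Gonzalez-Espinoza and Otalora 2020). The first-order form is what makes the bounds below accessible.

When $\Delta\neq0$ the potential $\Psi=-\epsilon_m\Delta/q^2$ is large outside the horizon. This is a feature of the Newtonian gauge, since the shear of the comoving slices in Hubble units is only of order $q^2\zeta+\epsilon_m\Delta$.

### 2.3 Amplification outside the horizon

#### 2.3.1 The transfer formula

Let $N_f$ be a time in the radiation era, well after $F_T$ has reached $1$, at which the modes of interest are still outside the horizon. In that era (7) gives $\Delta\propto1/a$ at small $q$, so $\zeta(N_f)$ is the primordial amplitude seen in the data.

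We define two functions of the background alone:

$$-\beta'=3c_s^2-(\epsilon_m+\sigma-3c_a^2)\beta-\sigma\beta^2,\qquad\beta(N_f)=0,\tag{8}$$

$$A(N)=\exp\int_N^{N_f}\sigma\,(1+\beta)\,d\tilde N.\tag{9}$$

Let us differentiate $A(\zeta+\beta\Delta/3)$ using (7). The coefficient of $A\zeta$ is $-\sigma(1+\beta)+\sigma+\beta(3\sigma-q^2)/3=-\beta q^2/3$. The coefficient of $A\Delta$ vanishes by (8). Hence, for every $k$ and every initial time $N_1$,

$$\zeta(N_f)=\Big[A\Big(\zeta+\frac\beta3\Delta\Big)\Big]_{N_1}-\frac13\int_{N_1}^{N_f}A\beta\,q^2\zeta\,dN.\tag{10}$$

Thus $A(\zeta+\beta\Delta/3)$ is conserved outside the horizon, and $A$ is the amplification of $\zeta$.

#### 2.3.2 The bounds

We consider a monotone model and use the following elementary fact. If $-u'=j-gu$ with $j\ge0$ and $u(N_f)\ge0$, then $u\ge0$ at all earlier times, as one sees with an integrating factor.

Equation (8) has this form, with $j=3c_s^2$ and $g=\epsilon_m+\sigma-3c_a^2+\sigma\beta$. Therefore $\beta\ge0$. Since $\sigma\ge0$, $\beta$ is also bounded above by the solution of the linear equation obtained by dropping $-\sigma\beta^2$. It therefore exists on the whole interval.

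Next we define

$$W=\epsilon_m+2\sigma-3(c_s^2+c_a^2),$$

in terms of which (8) can be rewritten as

$$-(1-\beta)'=W\beta-(3c_s^2+\sigma\beta)(1-\beta).\tag{11}$$

If $W\ge0$, the same fact gives $\beta\le1$. Finally, $\int_N^{N_f}\sigma\,d\tilde N=\ln F_T(N)$. Inserting these results in (9), we obtain our main result.

**In every monotone model, and for every fluid history with $\rho+P>0$ and $c_s^2\ge0$,**

$$A\ge F_T.\tag{12}$$

**If in addition $W\ge0$ up to $N_f$, then**

$$F_T\le A\le F_T^2.\tag{13}$$

The condition $W\ge0$ holds in the following cases.

- For a fluid $P=w\rho$ with constant $0\le w\le1/3$, Eq. (3) gives $\epsilon_m\ge\frac32(1+w)\ge6w$, so $W\geq0$.
- For a canonical field, $W=[\ln(\dot\phi^2/HF_T^3)]'$. This is positive whenever $|\dot\phi|$ does not decrease.
- Prompt reheating, in which $\rho+P$ jumps upward on a comoving slice, is the limit of a short stage with bounded $c_s^2$ and large negative $c_a^2$. There $W>0$.

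#### 2.3.3 Optimality

For dust, $c_s^2=0$ and (8) gives $\beta\equiv0$. Hence $A=F_T$ exactly, whatever the function $F$.

For the upper bound, fix $F$ and a compact range of $H>0$. Take a canonical field with

$$\frac{d}{dt}(HF_T)=-c\,HF_T^3,$$

where $c>0$ is a constant. Equations (1) then determine $\dot\phi^2=2cHF_T^3/\kappa^2$ and $V=\rho-\dot\phi^2/2$. This history has $W=0$, so (11) gives $1-\beta\le e^{-3(N_f-N)}$. Therefore

$$0\le\ln\frac{[F_T(N)/F_T(N_f)]^2}{A}=\int_N^{N_f}\sigma(1-\beta)\,d\tilde N\le\frac13\sup\sigma.$$

Since $\sigma\le\epsilon_m=cF_T^2/H$, the right side tends to zero with $c$. Neither side of (13) can be improved.

#### 2.3.4 The gradient term

It remains to control the integral in (10). For $L\le N_f$, let $\beta_L$ and $A_L$ be the functions (8) and (9) with final time $L$. Solutions of (8) cannot cross, and $\beta(L)\ge0=\beta_L(L)$. Hence $0\le\beta_L\le\beta$ and $A(L)A_L(N)\le A(N)$ for $N\le L$.

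Put $\bar\beta=\max\beta$, which is at most $1$ when $W\ge0$, and $B=[A(|\zeta|+\bar\beta|\Delta|/3)]_{N_1}$. Equation (10) with final time $L$ gives

$$A(L)|\zeta(L)|\le B+\frac{\bar\beta}3\int_{N_1}^Lq^2A|\zeta|\,dN.$$

We apply Gronwall's inequality and insert the result in (10):

$$\Big|\zeta(N_f)-\Big[A\Big(\zeta+\frac\beta3\Delta\Big)\Big]_{N_1}\Big|\le B\big(e^{\bar\beta I/3}-1\big),\qquad I=\int_{N_1}^{N_f}q^2dN.\tag{14}$$

The error is negligible for modes that stay well outside the horizon between $N_1$ and $N_f$, however large $A$ may be.

## 3 Description of the observables in $F(T)$ gravity

### 3.1 Observables of inflationary models

We now let inflation be driven by a canonical field. In Secs. 3.1, 3.2 and 3.4 we work at leading order in slow roll near horizon exit. The later history need not be slow.

A few e-folds after exit the vacuum spectra are (Gonzalez-Espinoza and Otalora 2020)

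$$\mathcal P_\zeta=\frac{\kappa^2H^2}{8\pi^2\epsilon_mF_T},\qquad\mathcal P_T=\frac{2\kappa^2H^2}{\pi^2F_T}.\tag{15}$$

At that time (7) gives $\Delta\simeq\sigma\zeta$, which is negligible in (10). The tensor modes obey

$$h''+(3-\epsilon_m)h'+q^2h=0\tag{16}$$

and freeze outside the horizon. The observed scalar spectrum is thus $\mathcal P_s=A^2\mathcal P_\zeta$, and (13) gives

$$r=\frac{16\epsilon_m}{A^2},\qquad\frac{16\epsilon_m}{F_T^4}\le r\le\frac{16\epsilon_m}{F_T^2}.\tag{17}$$

All quantities are taken at $k=aH$. The upper bound on $r$ does not require $W\ge0$.

During slow roll, $W$ and $\sigma$ are small. By (11), $\beta$ relaxes to $1$ at the rate $3$ per e-fold when followed backward in time. Hence

$$(\ln A)'=-2\sigma\tag{18}$$

for modes that exit more than a few e-folds before slow roll ends. This is the growth rate found in (Ubilluz and Otalora 2026). It shows that $A/F_T^2$ is independent of $k$, so the later history changes $r$ but not the indices. We recover the known expressions

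$$n_s-1=-2\epsilon-3\sigma-\frac{\epsilon_m'}{\epsilon_m},\qquad\alpha_s=n_s',\qquad n_T=3\sigma-2\epsilon_m.\tag{19}$$

The value $r=16\epsilon_m$, by contrast, is the observed one only if $F_T=1$ at exit. For example, the values $r\simeq0.06$ obtained for monomial potentials in (Gonzalez-Espinoza and Otalora 2020) appear to violate the BICEP/Keck bound. They were derived in the limit $F_T\gg1$, where (17) reduces them by at least $F_T^2$.

### 3.2 Reconstruction of $F(T)$ gravity models

#### 3.2.1 The general form

We ask which slowly varying spectra $\mathcal P_s(k)$ and $\mathcal P_T(k)$, given on a band $k_1\le k\le k_2$, arise in a monotone model. At this order the prime is $d/d\ln k$.

Equations (2) and (19) give

$$\sigma=\tfrac13(n_T+2\epsilon_m),\qquad\epsilon=\tfrac13(\epsilon_m-n_T).\tag{20}$$

Combining (17), (18) and (20), we find a linear equation:

$$(A^{-2})'=\tfrac43n_T\,A^{-2}+\tfrac16r.\tag{21}$$

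It replaces the consistency relation $r=-8n_T$, to which it reduces for $A=1$. Its positive solutions are

$$A^{-2}=\mathcal P_T^{4/3}(C+J),\qquad J(k)=\frac16\int_{k_1}^k\frac{d\ln\tilde k}{\mathcal P_s\,\mathcal P_T^{1/3}},\qquad C>0,\tag{22}$$

and then

$$\epsilon_m=\frac{rA^2}{16}=\frac38\,\frac{J'}{C+J}.\tag{23}$$

A monotone model has $\sigma\ge0$, $\epsilon>0$ and, by (12), $A\ge1$. It is therefore necessary that

$$-2\epsilon_m\le n_T<\epsilon_m,\qquad r\le16\epsilon_m\tag{24}$$

throughout the band.

Conversely, suppose that (24) holds for some $C$ that makes (23) small. Then $\epsilon_m$ also varies slowly, because $(\ln\epsilon_m)'=1-n_s-\frac13n_T-\frac83\epsilon_m$. With $A$ given by (22) and a constant $F_2\ge1$, we set

$$F_T=F_2\sqrt{\frac{A(k)}{A(k_2)}},\qquad T=-\frac{3\pi^2}{\kappa^2}F_T\,\mathcal P_T.\tag{25}$$

Differentiation reproduces (20). Hence $H$ decreases strictly with $k$, and (25) defines $F_T$ as a nondecreasing function of $H$.

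For smaller $H$ we put $F_T=1+(F_2-1)\,g(H/H(k_2))$, where $g$ is a fixed smooth step rising from $0$ to $1$. We let slow roll continue for some e-folds, and let inflation end and reheating occur above the step. Integration from $F(0)=0$ gives $F(T)$. Equations (1) give $\rho$ and $P$, and the inflaton is reconstructed from

$$\phi=\int\frac{\sqrt{\rho+P}}{H}\,dN,\qquad V=\frac{\rho-P}2.\tag{26}$$

The actual amplification of the mode $k_2$ depends continuously on $F_2$. It equals $1$ for $F_2=1$, and it is at least $F_2$ by (12). So it equals the required value $A(k_2)\ge1$ for some $F_2\in[1,A(k_2)]$. By (18) it then agrees with (22) on the whole band, and (15) and (17) return the prescribed spectra.

**At leading order in slow roll, a pair of spectra arises in a monotone model if and only if (24) holds for some $C>0$ for which (23) is small. A model producing it is given by (25) and (26).**

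Since $C>0$, we also obtain a test that involves only observable quantities:

$$\max\Big\{\frac r{16},\;n_T,\;-\frac{n_T}2\Big\}<\frac{3J'}{8J}.\tag{27}$$

Spectra that violate (27) exclude the whole class of models.

#### 3.2.2 The linear form

Take $T=D_0N+D_1=-D_0\bar N$, where $\bar N$ is approximately the number of e-folds left before the end of inflation. Let $F_T$ equal a constant $F_0$ during inflation and reheating, and fall to $1$ in the radiation era.

The early evolution is then that of GR with $\kappa^2\to\kappa^2/F_0$, up to a negligible constant in $\rho$. No assumption on the reheating mechanism is needed. The potential is quadratic, $\epsilon_m=1/2\bar N$, and

$$n_s=1-\frac2{\bar N},\qquad\alpha_s=-\frac2{\bar N^2},\qquad\frac8{\bar NF_0^4}\le r\le\frac8{\bar NF_0^2}.\tag{28}$$

The example $(N,D_0,D_1)=(50,0.85,-95)$ of (Ganiou et al. 2015) has $\bar N\simeq62$ and $r=0.13$, which is now excluded. With $F_0=2$ it keeps $n_s\simeq0.968$ and gives $0.008\le r\le0.033$. The same construction lowers $r$ by any chosen factor in any single-field model of GR, with unchanged indices.

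### 3.3 The exponential form and the power-law model

This case needs no slow-roll approximation. Take $F_T=(H/M)^{2n-2}$ for $H\ge M$ and $F_T=1$ for $H\le M$, with $n>1$. Let $T\propto e^{-2\epsilon N}$, with constant $0<\epsilon<1$ and $\epsilon_m<3$, until prompt reheating at $H_e\ge M$. Then $\sigma=2(n-1)\epsilon$. Equation (26) gives $V\propto\phi^{2n/(n-1)}$ up to an additive constant, as in (Rezazadeh et al. 2016).

Here $3c_a^2=-3+2\epsilon+\sigma$, so (7) becomes

$$R''+bR'+(q^2-3\sigma)R=0,\qquad R=F_T\zeta,\qquad b=3-\epsilon+\sigma.$$

The vacuum solutions of this equation and of (16) are proportional to $e^{-bN/2}H^{(1)}_\nu(z)$ and $e^{-(3-\epsilon_m)N/2}H^{(1)}_{\nu_T}(z)$, where

$$z=\frac q{1-\epsilon},\qquad\nu=\frac{\sqrt{b^2+12\sigma}}{2(1-\epsilon)},\qquad\nu_T=\frac{3-\epsilon_m}{2(1-\epsilon)}.$$

Outside the horizon $\Delta=\lambda\zeta$, with $\lambda=\frac12(\sqrt{b^2+12\sigma}-b)$. We use the small-$z$ form of the Hankel functions and apply (10) at the end of inflation. For $z_e\ll1$ this gives

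$$n_s=4-2\nu,\qquad n_T=3-2\nu_T,\qquad r=\frac{16\epsilon_m}{G^2}\,\frac{\Gamma(\nu_T)^2}{\Gamma(\nu)^2}\Big(\frac{z_e}2\Big)^{1-n_s+n_T},\tag{29}$$

where $G=[A(1+\beta\lambda/3)]_e\ge F_T(H_e)$.

To invert (29), put $X=1/(1-\epsilon)$. Then $\sigma X=2X-2+n_T$ and

$$(4-n_s)^2=(4X-1+n_T)^2+12X(2X-2+n_T).$$

The conditions $\epsilon,\sigma>0$ mean $X>\max(1,1-n_T/2)$, and on this range the right side increases without bound. Its infimum is $(3-n_T)^2$ for $n_T<0$, and $(n_T+9)^2-72$ for $n_T\ge0$. Hence, for $0<n_s<1$, there is a unique solution $(\epsilon,n)$ exactly when

$$n_s-1<n_T<\sqrt{72+(4-n_s)^2}-9.\tag{30}$$

For $n_s=0.974$ this range is $-0.026<n_T<0.0087$.

At fixed $z_e$, increasing $H_e/M$ makes $G$ grow continuously and without bound, so every sufficiently small $r>0$ is attained. A common rescaling of $H_e$ and $M$ then sets the scalar amplitude. The amplitude, $n_s$, $n_T$ and $r$ can thus be chosen independently within these ranges.

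### 3.4 Quadratic model and comparison with the observations

We finally consider an analytic model in which inflation ends by itself:

$$F=T-\frac{T^2}{12M^2},\qquad V=\mu^3\phi.$$

With $y=H^2/M^2$ we have $F_T=1+y$ and $\kappa^2V\simeq3M^2(y+\frac32y^2)$. The slow-roll equation $3H\dot\phi=-\mu^3$ integrates to

$$\bar N=\frac{9M^4}{\kappa^2\mu^6}\Big(\frac{y^2}2+y^3\Big).$$

Equations (2) and (19) then give

$$16\epsilon_m=\frac{4(1+2y)}{\bar N(1+y)},\qquad n_s=1-\frac{(1+2y)(3+7y)}{2\bar N(1+y)(1+3y)}.\tag{31}$$

Since $|\dot\phi|$ grows, $W>0$ during inflation. With prompt reheating, both bounds in (17) apply. For $\bar N=60$ these formulas give the following values.

| $y$ at exit | $n_s$ | $10^4\alpha_s$ | exit value $16\epsilon_m$ | observed $r$, from (17) |
|---|---|---|---|---|
| 0 (GR) | 0.975 | −4.2 | 0.067 | 0.067 |
| 0.3 | 0.972 | −4.4 | 0.082 | 0.029 to 0.049 |
| 0.75 | 0.970 | −4.8 | 0.095 | 0.010 to 0.031 |
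| 1 | 0.969 | −5.0 | 0.100 | 0.006 to 0.025 |

In these examples $y\lesssim0.1$ at the end of inflation. Most of the fall of $F_T$ therefore takes place during slow roll, and by (18) $r$ lies near the lower end of each interval.

The exit value increases with $y$ and would exclude the model for every $M$. The observed ratio decreases with $y$. For $y=0.75$ the whole interval satisfies the BICEP/Keck bound, and $n_s$ is within about one standard deviation of both measurements quoted in Sec. 1.

## 4 Conclusion

We have related the curvature perturbation at horizon exit to the one that is observed in $F(T)$ gravity. The transfer formula (10), the optimal bounds $F_T\le A\le F_T^2$ and the error estimate (14) hold without slow roll. They show that in monotone models the exit value of $r$ overestimates the observed one by at least $F_T^2$.

At leading order in slow roll, the consistency relation becomes the linear equation (21). Solving it characterizes the spectra that these theories can produce and reconstructs both $F(T)$ and the potential. The power-law model realizes independent tilts with arbitrarily small $r$, and both quadratic and linear potentials can agree with present data.

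The bounds assume a single fluid with $\rho+P>0$ while $F_T$ varies. Inflaton oscillations or gradual decay during that period are covered only insofar as they can be described by such a fluid. Their direct treatment, and the validity of linear theory in $F(T)$ gravity, remain open.
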